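\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vf}{\varphi}

\title{An elementary proof of the asymptotic stability\\ of Landau solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Karch and Pilarczyk proved that small Landau solutions of the Navier--Stokes system attract arbitrarily large perturbations of finite energy. We derive their theorem in a few lines by testing the equation with a function independent of time, namely the perturbation itself at a suitably chosen instant. The only tools are the H\"older, Hardy and Sobolev inequalities.
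\end{abstract}

\section{Introduction}

The velocity $u$ and the pressure $p$ of a viscous incompressible fluid which fills $\R^3$ and is driven by a force $F$ obey the Navier--Stokes system
\begin{equation}\label{NS}
 u_t-\Delta u+(u\cdot\nabla)u+\nabla p=F,\qquad {\rm div}\,u=0,\qquad u(x,0)=u_0(x).
\end{equation}
For $F=0$, Leray \cite{L} constructed global weak solutions of finite energy and asked whether their energy tends to zero. Positive answers were given by Kato \cite{K} and Masuda \cite{M}, and algebraic rates follow from the Fourier splitting method of Schonbek \cite{S}. A later solution of Leray's problem, based on the Duhamel formula and heat kernel estimates, can be found in \cite{RSZZ}.

The same question can be asked about perturbations of the stationary flows discovered by Landau \cite{La},
\begin{equation}\label{landau}
 v_c(x)=\frac{2}{|x|(c|x|-x_1)^2}
 \begin{pmatrix} c|x|^2-2x_1|x|+cx_1^2\\ x_2(cx_1-|x|)\\ x_3(cx_1-|x|)\end{pmatrix},
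 \qquad |c|>1.
\end{equation}
They correspond to a point force $F=(b(c)\delta_0,0,0)$, which is small when $|c|$ is large, see \cite{CK}. Karch and Pilarczyk \cite{KP} showed that, for large $|c|$, every $L^2$-perturbation of $v_c$ which obeys the strong energy inequality tends to zero in $L^2$.

Several proofs of this result and of its variants are now available. The original one adapts a method of Borchers and Miyakawa \cite{BM}. It relies on the analytic semigroup generated by the linearization around $v_c$, on the Duhamel formula, and on convolution estimates in weak $L^p$-spaces. A streamlined version, which covers the MHD system, is due to De Nitti, Wang and Zhang \cite{DWZ}. Karch, Pilarczyk and Schonbek \cite{KPS} allow the basic flow to depend on time, and apply Fourier splitting to solutions satisfying generalized energy inequalities. Hishida and Schonbek \cite{HS} combine Fourier splitting with estimates of the linearized evolution operator. Bradshaw and Palmer \cite{BP} have added an approach through eventual regularity, which requires a small data theory in $L^{3,\infty}$.

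The purpose of this note is to deduce the theorem of \cite{KP} directly from the definition of a weak solution. We solve no auxiliary linear problem, and we use no semigroup, no Fourier transform and no regularity theory.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$ and $(\cdot,\cdot)$ for the inner product of $L^2$. The spaces $L^2_\sigma$ and $H^1_\sigma$ consist of the divergence free vector fields in $L^2$ and in the Sobolev space $H^1$, respectively. The letter $C$ stands for various positive constants which never depend on time variables or on test functions.

\section{Results and comments}

The perturbation $w=u-v_c$ solves the problem
\begin{equation}\label{w}
\begin{gathered}
 w_t-\Delta w+(w\cdot\nabla)w+(w\cdot\nabla)v_c+(v_c\cdot\nabla)w+\nabla\pi=0,\\
 {\rm div}\,w=0,\qquad w(0)=w_0\in L^2_\sigma ,
\end{gathered}
\end{equation}
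whose linear terms we collect in the bilinear form
\[
 a(z,\vf)=(\nabla z,\nabla\vf)+(z\cdot\nabla v_c,\vf)+(v_c\cdot\nabla z,\vf).
\]
By a \emph{weak solution} we mean a function $w:[0,\infty)\to L^2_\sigma$ which belongs to $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$ for each $T>0$ and satisfies
\begin{equation}\label{weak}
 (w(t),\vf)=(w_0,\vf)-\int_0^t\big[a(w,\vf)+(w\cdot\nabla w,\vf)\big]\ud\tau
\end{equation}
for all $t\geqslant0$ and all $\vf\in H^1_\sigma$. The definition in \cite[Section 2]{KP} also admits test functions depending on time. It reduces to \eqref{weak} for constant ones, so every weak solution in the sense of \cite{KP} is covered.

We say that $w$ satisfies the \emph{strong energy inequality} with a constant $\nu>0$ if
\begin{equation}\label{SEI}
 \|w(t)\|_2^2+2\nu\int_s^t\|\nabla w(\tau)\|_2^2\ud\tau\leqslant\|w(s)\|_2^2
 \qquad\text{for all } t\geqslant s
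\end{equation}
holds for $s=0$ and for almost every $s>0$. In \cite{KP} one has $\nu=1-K(c)$, where $K(c)>0$ is a constant such that
\begin{equation}\label{Kc}
 |(z\cdot\nabla v_c,z)|\leqslant K(c)\|\nabla z\|_2^2\qquad\text{for all } z\in H^1_\sigma,
\end{equation}
and $|c|$ is assumed so large that $K(c)<1$. The existence of solutions satisfying \eqref{SEI} in that range is the subject of \cite[Theorem 2.1]{KP}; we neither use nor reprove it. The main result of that paper, \cite[Theorem 2.2]{KP}, is the case $\nu=1-K(c)$ of the following statement.

\begin{theorem}\label{main}
Let $|c|>1$ and $w_0\in L^2_\sigma$. If a weak solution $w$ of problem \eqref{w} satisfies \eqref{SEI} with some $\nu>0$, then $\lim_{t\to\infty}\|w(t)\|_2=0$.
\end{theorem}

The proof consists in putting $\vf=w(t)$ in \eqref{weak}. The left-hand side becomes the energy, while the linear terms contribute at most $C\sqrt t\,\|\nabla w(t)\|_2$. This quantity tends to zero along a sequence of times, because $\|\nabla w(t)\|_2^2$ is integrable at infinity and $1/t$ is not.

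Selecting times at which the gradient is small, and restarting the energy inequality there, is a classical device, see \cite{L,K,M}. Bounds like those of Lemma \ref{bounds} below are also used in \cite{KP,KPS,HS}. The simplification comes from the choice of the test function, which we have not seen used for this purpose.

The decay rates of \cite[Corollary 2.3]{KP} can be recovered with the same test function and one more energy estimate. They are not needed for Theorem \ref{main}.

\begin{corollary}\label{rate}
Suppose that \eqref{Kc} holds with $K(c)<1$, and let $w$ be a weak solution satisfying \eqref{SEI} with $\nu=1-K(c)$. If $w_0\in L^p\cap L^2_\sigma$ with $p\in[\frac65,2)$, then
\[
 \|w(t)\|_2\leqslant Ct^{-\frac32(\frac1p-\frac12)}\qquad\text{for all } t>0.
\]
\end{corollary}

The endpoint $p=\frac65$ is not included in \cite{KP}. Every $p\in[1,2)$ is reached in \cite{HS,DWZ}, under a smallness condition on the basic flow which depends on $p$.

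\section{Hardy-type inequality}

We shall use the classical inequalities of Hardy and Sobolev,
\begin{equation}\label{HS}
 \big\||x|^{-1}z\big\|_2\leqslant2\|\nabla z\|_2,\qquad
 \|z\|_6\leqslant C\|\nabla z\|_2\qquad\text{for all } z\in H^1(\R^3).
\end{equation}

\begin{lemma}\label{bounds}
Let $|c|>1$. For all vector fields $z,\vf\in H^1$,
\begin{equation}\label{est}
 |a(z,\vf)|\leqslant C\|\nabla z\|_2\|\nabla\vf\|_2,\qquad
 |(z\cdot\nabla z,\vf)|\leqslant C\|\nabla z\|_2^2\|\vf\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
The field \eqref{landau} is smooth away from the origin and homogeneous of degree $-1$. Hence $|v_c(x)|\leqslant C|x|^{-1}$ and $|\nabla v_c(x)|\leqslant C|x|^{-2}$, and the Hardy inequality gives
\[
 |(z\cdot\nabla v_c,\vf)|+|(v_c\cdot\nabla z,\vf)|
 \leqslant C\Big(\Big\|\frac{z}{|x|}\Big\|_2+\|\nabla z\|_2\Big)\Big\|\frac{\vf}{|x|}\Big\|_2
 \leqslant C\|\nabla z\|_2\|\nabla\vf\|_2 .
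\]
This proves the first bound. The second follows from $|(z\cdot\nabla z,\vf)|\leqslant\|z\|_6\|\nabla z\|_2\|\vf\|_3$ and the Sobolev inequality.
\end{proof}

\section{Asymptotic stability of weak solutions}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{SEI} with $s=0$, we have $\|w(t)\|_2\leqslant\|w_0\|_2$ and
\[
 D=\int_0^\infty\|\nabla w(\tau)\|_2^2\ud\tau<\infty .
\]
Since $1/t$ is not integrable at infinity, the set $\{t>n:\ t\|\nabla w(t)\|_2^2<1/n\}$ has positive measure for every $n\geqslant1$. Choose $t_n$ in this set so that \eqref{SEI} holds with $s=t_n$, and put $\vf_n=w(t_n)\in H^1_\sigma$. Thus
\[
 \sqrt{t_n}\,\|\nabla\vf_n\|_2\to0 .
\]
The sequence $\vf_n$ is bounded in $L^2$ and, by \eqref{HS}, tends to zero in $L^6$. Therefore it tends to zero in $L^3$ (by the H\"older inequality) and weakly in $L^2$ (because $L^{6/5}\cap L^2$ is dense in $L^2$).

Now take $t=t_n$ and $\vf=\vf_n$ in \eqref{weak}. By \eqref{est} and the Schwarz inequality $\int_0^{t_n}\|\nabla w\|_2\ud\tau\leqslant\sqrt{Dt_n}$, we obtain
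\[
 \|w(t_n)\|_2^2\leqslant(w_0,\vf_n)+C\sqrt{Dt_n}\,\|\nabla\vf_n\|_2+CD\|\vf_n\|_3\longrightarrow0 .
\]
Finally, \eqref{SEI} gives $\|w(t)\|_2\leqslant\|w(t_n)\|_2$ for all $t\geqslant t_n$.
\end{proof}

\begin{remark}
The Landau solution enters this proof only through the first bound in \eqref{est}. The form $a$ may therefore depend on time, as long as that bound is uniform. Moreover, $\R^3$ may be replaced by any domain $\Omega\subset\R^3$ with the no-slip condition for $w$, since the Sobolev inequality holds in $H^1_0(\Omega)$.

In particular, Theorem \ref{main} remains true for perturbations of any divergence free flow $V\in L^\infty(0,\infty;L^{3,\infty}(\Omega))$. In this case
\[
 a(z,\vf)=(\nabla z,\nabla\vf)-(z\cdot\nabla\vf,V)-(V\cdot\nabla\vf,z),
\]
and the required bound follows, after extension by zero, from the known inequality $\||V|z\|_2\leqslant C\|V\|_{L^{3,\infty}}\|\nabla z\|_2$, see \cite[Section 3]{KPS}. For small time-dependent $V$, decay was obtained in \cite{BP} in a class of admissible domains, and the case of a general domain was left open there.
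\end{remark}

To obtain the rates, we add an energy estimate for the time primitive of $w$. Passing to the primitive is an idea of Morawetz \cite{Mo}, which was applied to $L^2$-decay for linear heat and wave equations by Ikehata and Matsuyama \cite{IM}.

\begin{proof}[Proof of Corollary \ref{rate}]
Put $\gamma=\frac32(\frac1p-\frac12)\in(0,\frac12]$ and
\[
 E(t)=\sup_{\tau\geqslant t}\|w(\tau)\|_2,\qquad
 W(t)=\int_0^tw\ud\tau\in H^1_\sigma,\qquad
 \Phi(t)=\int_0^t\|w\|_4^2\ud\tau .
\]
By \eqref{SEI}, $E(t)=\|w(t)\|_2$ for almost every $t$. For all $t\geqslant0$ and $h>0$, we have
\begin{equation}\label{tail}
 \int_t^\infty\|\nabla w\|_2^2\ud\tau\leqslant CE(t)^2,\qquad
 \Phi(t+h)-\Phi(t)\leqslant Ch^{1/4}E(t)^2 .
\end{equation}
The first inequality is obtained from \eqref{SEI} by letting admissible initial times decrease to $t$. The second follows from the first, from $\|w\|_4^2\leqslant C\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$, and from the H\"older inequality in time.

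Next, ${\rm div}\,v_c=0$ in the sense of distributions, because this holds away from the origin and $\int_{|x|=r}|v_c|\ud S=O(r)$. Hence $(v_c\cdot\nabla z,z)=0$ for smooth compactly supported $z$ and, by density and the estimate in the proof of Lemma \ref{bounds}, for all $z\in H^1$. Together with \eqref{Kc}, this yields
\begin{equation}\label{coer}
 a(z,z)\geqslant\nu\|\nabla z\|_2^2\qquad\text{for all } z\in H^1_\sigma .
\end{equation}

Fix $T>0$ and write
\[
 R=T^{1/2-\gamma}+\Phi(T),\qquad N(\vf)=\big(T^{-1}\|\vf\|_2^2+\|\nabla\vf\|_2^2\big)^{1/2}.
\]
For $\vf\in H^1_\sigma$, the H\"older and Sobolev inequalities and an integration by parts give
\begin{gather*}
 |(w_0,\vf)|\leqslant C\|w_0\|_p\|\vf\|_2^{1-2\gamma}\|\nabla\vf\|_2^{2\gamma}\leqslant CT^{1/2-\gamma}N(\vf),\\
 |(w\cdot\nabla w,\vf)|=|(w\cdot\nabla\vf,w)|\leqslant\|w\|_4^2\,N(\vf).
\end{gather*}
Since $a$ does not depend on time, \eqref{weak} implies
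\begin{equation}\label{prim}
 \big|(w(t),\vf)+a(W(t),\vf)\big|\leqslant CR\,N(\vf)\qquad\text{for } 0\leqslant t\leqslant T .
\end{equation}

We first take $\vf=W(t)$ in \eqref{prim}. By \eqref{coer} and the Young inequality,
\[
 \frac{\rm d}{{\rm d}t}\|W\|_2^2+\nu\|\nabla W\|_2^2\leqslant CR^2+T^{-1}\|W\|_2^2
 \qquad\text{a.e. in }(0,T).
\]
Multiplying by ${\rm e}^{-t/T}$ and integrating, with $W(0)=0$, we find $\int_0^T\|\nabla W\|_2^2\ud t\leqslant CTR^2$. Then we take $\vf=w(t)$ in \eqref{prim} and use \eqref{est} to get
\[
 E(T)^2\leqslant\|w(t)\|_2^2\leqslant C\big(R+\|\nabla W(t)\|_2\big)N(w(t))
 \qquad\text{for a.e. } t\in(0,T).
\]
By \eqref{tail}, $\int_{T/2}^TN(w)^2\ud t\leqslant CE(T/2)^2$. Averaging over $(T/2,T)$ and applying the Schwarz inequality, we arrive at
\begin{equation}\label{rec}
 E(T)^2\leqslant C\big(T^{-\gamma}+T^{-1/2}\Phi(T)\big)E(T/2).
\end{equation}

Suppose that, for some $\beta>0$, the bracket in \eqref{rec} is at most $CT^{-\beta}$ for $T\geqslant1$. Then $E(T)^2\leqslant CT^{-\beta}E(T/2)$ for all $T>0$, since $E$ is bounded and non-increasing. For each $S>0$, the finite number $m=\sup_{0<T\leqslant S}T^\beta E(T)$ thus satisfies $m^2\leqslant2^\beta Cm$. It follows that $E(T)\leqslant 2^\beta CT^{-\beta}$ for all $T>0$.

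By \eqref{tail}, $\Phi(T)\leqslant CT^{1/4}$, so we may take $\beta=\min\{\gamma,\frac14\}$. This settles the case $\gamma\leqslant\frac14$. If $\gamma>\frac14$, we have obtained $E(t)\leqslant Ct^{-1/4}$, and \eqref{tail} gives $\Phi(2^{k+1})-\Phi(2^k)\leqslant C2^{-k/4}$ for $k\geqslant0$. Hence $\Phi$ is bounded and, because $\gamma\leqslant\frac12$, we may take $\beta=\gamma$.
\end{proof}

\end{document}
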